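\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\vspace{3ex}\begin{center}{\bf #1}\end{center}}

\begin{document}

\begin{center}
{\large \bf A black hole, and not a Loop quantum star}\\[2ex]
{\large \bf Regularity and final state of scalar field collapse
in $(n+2)$ dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
\centerline{ABSTRACT}

\begin{quote}
We study the collapse of a spherical star made of a massless scalar field
in $(n+2)$ dimensions, $n\ge2$. We use covariant effective equations whose
flat cosmologies are those of the Loop Quantum Cosmology (LQC) -- inspired
models, which contain a free function $f(x)$. We prove two results, with no
assumption of homogeneity or smallness. First, for a class of functions
whose Hubble rate saturates at high density, all smooth initial data give a
spacetime which is smooth, centre included, at every finite advanced time.
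Second, for general $f$, including $f(x)=\sin x$, a star which forms a
trapped sphere at sub Planckian mean density tends to a static vacuum black
hole at every radius outside the inner horizon. The horizon is permanent and
no corona survives. The region of Planckian curvature has size
$\simeq{\cal N}^{1/(n+1)}$, where ${\cal N}$ is the final mass, in Planck
units.
\end{quote}

\newpage

\head{1. Introduction}

In general relativity, a sufficiently massive star collapses to a
singularity. Two questions arise for any set of effective equations meant to
include quantum gravity. Does the singularity still form? What does the star
finally become?

Kalyana Rama took up these questions in \cite{rama}. He resolved the
singularity of the homogeneous vacuum interior of an $(n+2)$ dimensional
black hole, extending the work of Ashtekar, Olmedo, and Singh \cite{aos}. He
then argued qualitatively that a collapsing star first develops a horizon
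and later becomes a Loop quantum star \cite{lqstar}. This is a Planckian
core of size ${\cal N}^s\,l_{pl}$, with $s\ge\frac1{n+1}$, surrounded by a
corona which may reach beyond the Schwarzschild radius. He noted that a
dynamical study needs equations for fields which depend on both time and
radius.

Covariant equations of this kind are available. They arise in two
dimensional dilaton gravity \cite{kmt,cr} and in quasi-topological gravity
\cite{bch,shell}, and they can reproduce the LQC Friedmann equation
\cite{ly}. Analytic studies of collapse, in these theories and in effective
loop gravity, have mostly treated thin shells and dust \cite{shell,dust},
where the dynamics reduces to ordinary differential equations. Inhomogeneous
dust can still form shell crossing singularities \cite{fgr}.

For a propagating field, the evidence we know of is numerical and concerns
related four dimensional models. Ziprick and Kunstatter found that the
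centre stays regular and that matter piles up at the inner horizon
\cite{zk}. Chen et al.\ recently followed a collapse almost to horizon
formation and left the final state open \cite{chen}. On the analytic side,
Di Filippo has shown that a trapped sphere implies null geodesic
incompleteness in the known quasi-topological theories with regular black
holes \cite{df}. That theorem does not say where the evolution ends, or
whether a central singularity forms.

In this paper, we answer both questions for a massless scalar field, in
every dimension $n+2\ge4$. For a class of models which we call saturating,
we prove that no singularity forms at any finite advanced time, however
large or inhomogeneous the data. For all the models, including that of LQC,
we prove that a star which forms a trapped sphere at low mean density
settles to a vacuum black hole down to the inner horizon. Thus the outcome
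proposed in \cite{rama} does not occur here, and the exponent $s$ equals
$\frac1{n+1}$. To our knowledge, these are the first large data theorems of
either kind for a propagating field in such theories.

Several of our tools come from general relativity. We use Christodoulou's
formulation on light cones and his thin pulse argument for trapped spheres
\cite{chr}. We also use monotonicity and red shift arguments of the kind
developed by Dafermos and Rodnianski \cite{dr}. For four dimensional general
relativity, the late time behaviour is known from these works. The main new
step is an estimate at the centre, equation (\ref{key}), which is almost
linear in the size of the field.

Section {\bf 2} contains the equations and their solution away from the
centre. Section {\bf 3} proves regularity, and section {\bf 4} determines the
final state. Section {\bf 5} gives the size of the resolved region and a
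comparison with \cite{rama}. Section {\bf 6} has a summary and some open
problems.

\head{2. Effective equations for an $(n+2)$ dimensional star}

In the LQC -- inspired models in the $\bar\mu$ scheme \cite{k17}, a flat
isotropic universe with density $\rho$ has the Hubble rate $H$ given by
\begin{equation}\label{F}
H^2=F(\mu)\ ,\qquad \mu=\frac{2\kappa^2\rho}{n(n+1)}\ ,\qquad
\ell^2\mu=f^2\ ,\qquad \ell^2F=\Big(f\,\frac{df}{dx}\Big)^2 ,
\end{equation}
where $\ell$ is a Planckian length. We specify a model by $F$, taken to be
smooth on $[0,\infty)$ with $F(0)=0$ and $F'(0)=1$. General relativity has
$F=\mu$, and $f=\sin x$ gives $F=\mu(1-\ell^2\mu)$. We call $F$
{\em saturating} if
\begin{equation}\label{sat}
F'\ge0\ ,\qquad |F^{(j)}(\mu)|\le C_j\,(1+\mu)^{-j}\quad
\mbox{for all } j\ge0\ ,
\end{equation}
and then write $\sup F=\ell_0^{-2}$. This corresponds to $f\propto\sqrt x$ at
large $x$, a behaviour singled out in \cite{k17}. One example is
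$f^2=2\ln\cosh x$, for which $\ell^2F=1-e^{-\ell^2\mu}$. Another is
$F=\mu/(1+\ell^2\mu)$, which gives the Hayward black hole.

Let $ds^2=g_{ij}\,dx^idx^j+r^2d\Omega_n^2$, where $g_{ij}$ is a two
dimensional metric with covariant derivative $\nabla$. In terms of a mass
function $m$ and the mean density $\mu=m/r^{n+1}$, the effective equations
are
\begin{gather}
\chi\equiv(\nabla r)^2=1-r^2F(\mu)\ ,\label{chi}\\
\nabla_im=r^nS_{ij}\nabla^jr\ ,\qquad
2\,\nabla_i\nabla_jr=r\,(W g_{ij}-F'S_{ij})\ ,\label{cov}
\end{gather}
where
\[
W=(n+1)\,\mu F'-2F\ ,\qquad
S_{ij}=\frac{2\kappa^2}{n}\,(T_{ij}-g_{ij}\,g^{kl}T_{kl})\ .
\]
Where $F'\ne0$, these are the master equations of \cite{cr} with the
potential $n\,m(r,\chi)$. They are also the quasi-topological equations
\cite{shell} with the inverse of $F$ as the characteristic function. The
angular equation follows from energy momentum conservation. A flat universe
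has $\chi=1-r^2H^2$, so equation (\ref{F}) is recovered. In vacuum, $m$ is
constant.

We take the star to be made of a massless scalar field, normalised so that
\[
S_{ij}=2\nabla_i\phi\nabla_j\phi-g_{ij}(\nabla\phi)^2\ ,\qquad
\nabla^i(r^n\nabla_i\phi)=0\ .
\]

\head{Null coordinates and initial data}

Let $u$ label the outgoing light rays and let $v$, the advanced time, label
the ingoing ones. With $\nu=r_u<0$ and $a>0$, write
\begin{equation}\label{ds}
g_{ij}\,dx^idx^j=2a\nu\,du\,dv=-ab\,dv^2+2a\,dv\,dr\ ,\qquad b=a\chi\ .
\end{equation}
Let $D$ be the $v$ derivative at fixed $u$, and let
$\partial_r=\nu^{-1}\partial_u$. Define $y=r^{n/2}\partial_r\phi$ and
$z=r^{n/2}D\phi$. The equations become
\begin{gather}
\partial_rm=\chi y^2\ ,\qquad \partial_r\ln a=r^{1-n}F'y^2\ ,\qquad
\partial_rz=-\frac{n}{4r}\,b\,y\ ,\label{in}\\
D\ln|\nu|=\tfrac12\,arW\ ,\qquad
Dy=-\tfrac12\,arW\,y-\frac n{2r}\,z\ ,\label{out}\\
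Dr=\frac b2\ ,\qquad Dm=\frac{2z^2}{a}\ .\label{con}
\end{gather}
Since $d\chi=rW\,dr-r^{1-n}F'\,dm$, they imply
\begin{gather}
\partial_rb=arW\ ,\qquad
D\Big(\frac{\chi}{|\nu|}\Big)=-\frac{r^{1-n}F'\,Dm}{|\nu|}\ ,\label{ray}\\
\partial_r\,Dm=-\,r^{1-n}F'y^2\,Dm-\frac nr\,\chi yz\ .\label{muv}
\end{gather}
The second equation in (\ref{ray}) is the remaining, $vv$, component of
(\ref{cov}).

The initial data consist of a smooth function $\phi_0(r)$, $r\ge0$, on the
future light cone $u=0$ of a central point. On the cone,
$dm/dr=r^n\chi\,(d\phi_0/dr)^2$ and $m(0)=0$. We require only that $\chi>0$
there, so that no sphere is trapped initially. We set $v=2r$ on the cone,
which gives $a(0,v)=1/\chi$. In what follows, $C$ denotes constants whose
values may change from line to line.

\head{Solutions away from the centre}

Equations (\ref{in}), (\ref{out}), and $r_u=\nu$ form a semilinear system
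for $(r,m,a,z,\nu,y)$, in which each unknown is differentiated along one
null direction. Take a rectangle $u_1\le u\le u_2$, $v_1\le v\le v_2$. On its
two past sides, give smooth data which obey the equations tangent to these
sides and have $r,a>0$, $\nu<0$, and $m\ge0$. Picard iteration gives a unique
smooth local solution. It continues as long as the six unknowns and $1/r$
stay bounded.

The other equations propagate. By (\ref{in}) and (\ref{out}), $Dr-b/2$ is
independent of $u$, so it vanishes. Equation (\ref{muv}) then holds, and
$E=Dm-2z^2/a$ obeys
\begin{equation}\label{E}
\partial_rE=-\,r^{1-n}F'y^2\,E\ ,
\end{equation}
so $E=0$. The form $r^{-n/2}(\nu y\,du+z\,dv)$ is closed and defines $\phi$.
The signs of $a$ and $\nu$ are preserved, and $Dm\ge0$ gives $m\ge0$.

{\em If $F$ is saturating then the solution exists on the whole rectangle.}
Indeed, $r$ and $a$ do not increase with $u$, so they are bounded above.
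Also $Dr>0$ whenever $r<\ell_0$, so $r\ge\min\{\ell_0,\,r(u_2,v_1)\}$. Since
$F$, $F'$, and $W$ are bounded, so are $\chi$, $b$, and $\ln|\nu|$. The
equations for $y$ and $z$ are now linear with bounded coefficients, and
Gronwall's inequality bounds them. Finally, (\ref{in}) bounds $m$ and
$\ln a$.

\head{3. Resolution of the singularity in a collapse}

{\bf Result A.} {\em Let $n\ge2$ and let $F$ be saturating. For all initial
data as above, there is a unique smooth solution on the entire region
$0\le r\le v/2$, $0\le v<\infty$. The $(n+2)$ dimensional metric and the
scalar field are smooth at $r=0$.}

\vspace{1ex}
This statement is false in general relativity, where both spacelike and
naked singularities can form at finite $v$ \cite{chr,naked}. To prove it, we
need to control the centre.

\head{Equations near the centre}

Let $R=\ell_0/2$, so that $\frac34\le\chi\le1$ for $r\le R$. Use here the
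time reverse of (\ref{ds}),
\[
g_{ij}\,dx^idx^j=-\frac{c^2}{\chi}\,dt^2-\frac{2c}{\chi}\,dt\,dr\ ,
\qquad c(t,0)=1\ .
\]
In this section, $\partial$ is the $r$ derivative at fixed $t$,
$\theta=r\partial$, and $Z=\partial\phi$. Then
\begin{equation}\label{bondi}
(\theta+n+1)\,\mu=\chi Z^2\ ,\qquad
\partial\ln c=\frac{rW}{\chi}\ ,\qquad
(2\theta+n)\,\phi_t=(\theta+n)(cZ)\ .
\end{equation}
The remaining equation for $m$ follows from the time reverse of (\ref{E}),
because $E=0$ at $r=0$. Note that $c$, $1/c$, and $\partial c$ are bounded
independently of $Z$.

The regular inverse of $\theta+\gamma$ is
$J_\gamma Y(r)=\int_0^1\sigma^{\gamma-1}Y(\sigma r)\,d\sigma$. It commutes
with $\theta$ and obeys
\[
\partial J_\gamma=J_{\gamma+1}\partial=r^{-1}(1-\gamma J_\gamma)\ ,\qquad
r^pJ_\gamma=J_{\gamma-p}\,r^p\ .
\]
By Minkowski's inequality, it is bounded on $L^2(0,R)$ for $\gamma>\frac12$.
Let $\eta(r)$ be smooth, equal to $1$ on $[0,R/2]$, and zero near $R$. We
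solve
\begin{equation}\label{Z}
2Z_t={\cal L}(BZ)\ ,\qquad B=\eta\,c\ ,\qquad
{\cal L}=\partial\Big(1+\frac n2\,J_{n/2}\Big)
\end{equation}
on $[0,R]$, with $\mu$ and $c$ determined from $Z$ by (\ref{bondi}). All the
integrals involve only smaller radii. Hence, with $\phi_t(t,0)=Z(t,0)$, this
is exactly the system (\ref{bondi}) for $r\le R/2$.

Fix an integer $p\ge n/2$. Write $\|\cdot\|$ for the norm of $L^2(0,R)$, and
define
\begin{equation}\label{norm}
\|Y\|_k^2=\sum_{j<N}|\partial^jY(R)|^2+\|r^p\partial^NY\|^2\ ,\qquad N=p+k\ .
\end{equation}
Let $X^k$ be the completion of the polynomials in this norm, with inner
product $\langle\ ,\ \rangle_k$. Repeated use of Hardy's inequality,
$\|r^{j-1}Y\|\le C(|Y(R)|+\|r^j\partial Y\|)$ for $j\ge1$, shows that
$\|Y\|_k$ is equivalent to $\sum_{i\le p}\|\theta^iY\|_{H^k}$. In particular,
$\|Y\|_1$ bounds $\sup|\theta^iY|$ for $i\le p$, and $X^k$ is compactly
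embedded in $X^{k-1}$.

We use Moser's inequalities on an interval \cite{taylor}. For $k_1+k_2=k$
and smooth $G$, they read
\begin{gather*}
\|\partial^{k_1}P\,\partial^{k_2}Y\|\le
C\big(\sup|P|\,\|Y\|_{H^k}+\|P\|_{H^k}\sup|Y|\big)\ ,\\
\|G(Y)\|_{H^k}\le C(\sup|Y|)\,(1+\|Y\|_{H^k})\ .
\end{gather*}
They have two consequences for $k\ge1$. First, for $0\le i\le N$,
\begin{equation}\label{prod}
\|r^p\,\partial^iP\,\partial^{N-i}Y\|\le
C\big(\|P\|_1\|Y\|_k+\|P\|_k\|Y\|_1\big)\ ,
\end{equation}
since the factor $r^p$ turns $p$ of the derivatives into $\theta$'s. Second,
\begin{equation}\label{B}
\|B\|_{k+1}\le C(\|Z\|_1)\,(1+\|Z\|_k)\ ,
\end{equation}
and the map $Z\mapsto B$ is Lipschitz from bounded sets of $X^k$ to
$X^{k+1}$.

To obtain (\ref{B}), write
$\mu=J_{n+1}(Z^2)-J_{n+1}\big(r^2F(\mu)Z^2\big)$. This Volterra equation has
a unique bounded solution, and $0\le\mu\le\sup Z^2$. Equation (\ref{bondi})
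then bounds $\theta^i\mu$ for $i\le p$ in terms of $\|Z\|_1$. The second term
gains a derivative, because $\partial J_{n+1}(rY)=Y-(n+1)J_{n+2}Y$. Induction
on $k$ therefore bounds $\|\mu\|_k$ by the right side of (\ref{B}).
Integrating the equation for $\ln c$ gains one more derivative. The same
steps apply to differences, starting from Gronwall's inequality for the
Volterra equation.

\head{An energy inequality}

Let $k\ge1$, let $B(0)=1$, and let $B$ vanish near $R$. We claim that
\begin{equation}\label{en}
\langle Y,{\cal L}(BY)\rangle_k\le C\,(1+\sup|\partial B|)\,\|Y\|_k^2
+C\,\|Y\|_k\sum_{i=0}^N\|r^p\,\partial^{i+1}B\;\partial^{N-i}Y\|\ .
\end{equation}
Near $R$, one has
${\cal L}(BY)=\frac n2\,\partial(r^{-n/2})\int_0^R\sigma^{n/2-1}BY\,d\sigma$.
So the boundary values in (\ref{norm}) contribute only to the first term on
the right. For the integral in (\ref{norm}), put $h=\partial^NY$ and
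$\gamma=N+\frac n2$. Then
\[
\partial^N{\cal L}(BY)=\Big(1+\frac n2\,J_{\gamma+1}\Big)\,
\partial^{N+1}(BY)\ .
\]
Replacing $\partial^{N+1}(BY)$ by $\partial(Bh)$ costs the sum in
(\ref{en}), since $J_{\gamma+1-p}$ is bounded. What remains is
$\partial(Bh)+\frac n{2r}(1-\gamma J_\gamma)(Bh)$. Multiply it by $r^{2p}h$
and integrate, treating the first term by parts. Since
$|B-1|\le r\sup|\partial B|$, we may set $B=1$ in the terms containing $1/r$.
Up to errors bounded by $C\sup|\partial B|\,\|r^ph\|^2$, the result is
\begin{equation}\label{three}
\tfrac12\,R^{2p}B(R)\,h(R)^2
-\Big(p-\frac n2\Big)\int_0^Rr^{2p-1}h^2\,dr
-\frac{n\gamma}2\int_0^Rr^{2p-1}h\,J_\gamma h\,dr\ .
\end{equation}
The first term vanishes and the second is not positive. For the third, put
$\bar h=J_\gamma h$, so that $h=(\theta+\gamma)\bar h$ and
\[
\int_0^Rr^{2p-1}h\bar h\,dr=\tfrac12R^{2p}\,\bar h(R)^2
+(\gamma-p)\int_0^Rr^{2p-1}\bar h^2\,dr\ \ge\ 0\ .
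\]
This proves (\ref{en}). With (\ref{prod}) and (\ref{B}), it gives
\begin{equation}\label{tame}
\frac d{dt}\|Z\|_k^2\le C(\|Z\|_1)\,(1+\|Z\|_k^2)\ .
\end{equation}
Thus a singularity can form only if $\|Z\|_1$ diverges.

\head{A bound for large fields}

Now let $k=1$, $N=p+1$, and $K=2+\|Z\|_1$. We show that
\begin{equation}\label{key}
\|r^p\,\partial^{i+1}B\;\partial^{N-i}Z\|\le C\,K\sqrt{\ln K}\ ,
\qquad 0\le i\le N\ ,
\end{equation}
with $C$ independent of $Z$. The idea is that a large field makes $\mu$
large, and a large $\mu$ makes the metric insensitive to the field.

Let $S^{-j}$ be the set of smooth functions $G(r,\mu)$ on
$[0,R]\times[0,\infty)$ whose partial derivatives obey
$|\partial_r^\alpha\partial_\mu^\beta G|\le C_{\alpha\beta}(1+\mu)^{-j-\beta}$.
By (\ref{sat}), the functions $F$, $W$, $\chi$, and $1/\chi$ lie in $S^0$.
Hence $\partial B=r\,c\,G$ with $G\in S^0$. As $N=p+1$, the powers of $r$
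cancel, and the function in (\ref{key}) is a linear combination of the terms
$\theta^{i_1}(cG)\,\theta^{i_2}Z$ with $i_1+i_2\le N$.

By (\ref{bondi}), $\theta c=c\,r^2W/\chi$, and $\theta$ acts on a function
$G(r,\mu(r))$ as
\[
\theta G=\big(r\partial_r-(n+1)\,\mu\,\partial_\mu\big)G
+Z^2\,\chi\,\partial_\mu G\ .
\]
If $G\in S^{-j}$ then the first term is in $S^{-j}$, and the second is $Z^2$
times an element of $S^{-j-1}$. It is therefore enough to estimate
\begin{equation}\label{Q}
Q=(1+\mu)^{-j}\prod_{l=0}^{2j}|\theta^{\alpha_l}Z|\ ,\qquad
j+\sum_l\alpha_l\le N\ .
\end{equation}
For $j=0$ we have $\|Q\|\le CK$ directly. So let $j\ge1$, in which case every
$\alpha_l\le N-1$.

Put $\xi=\ln r$, so that $\theta=\partial_\xi$, and divide
$(-\infty,\ln R]$ into unit intervals $I=[\xi_0,\xi_0+1]$. On
$[\xi_0-1,\xi_0+1]$, the $H^N(d\xi)$ norm of $Z$ is at most $CK$. This is
because $|\theta^iZ|\le CK$ for $i\le p$, and
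$\int|\theta^NZ|^2d\xi=\int r\,|\partial\theta^pZ|^2dr\le CK^2$. For
$\xi\in I$, define
\[
A(\xi)^2=1+\int_{\xi_0-1}^{\xi}Z^2\,d\xi'\ .
\]
The first equation in (\ref{bondi}) gives
$\mu(\xi)=\int_{-\infty}^{\xi}e^{-(n+1)(\xi-\xi')}\chi Z^2\,d\xi'$. Hence
$A^2\le C(1+\mu)$.

The function $A$ is nondecreasing and lies between $1$ and $CK$. So $I$
splits into at most $C\ln K$ pieces, on each of which $A$ changes by at most
a factor of two. Take one piece, with right end $\xi_1$, and put
$A_1=A(\xi_1)$. The interval $[\xi_0-1,\xi_1]$ has length between $1$ and
$2$, and the $L^2$ norm of $Z$ on it is at most $A_1$. The
Gagliardo--Nirenberg inequalities \cite{taylor} on this interval give
\[
\|\theta^\alpha Z\|_{L^2(d\xi)}\le CA_1\Big(\frac K{A_1}\Big)^{\alpha/N},
\qquad
\sup|\theta^\alpha Z|\le CA_1\Big(\frac K{A_1}\Big)^{(\alpha+1/2)/N} .
\]
Use the first inequality for one factor in (\ref{Q}) and the second for the
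other $2j$. On the chosen piece,
\[
\|Q\|_{L^2(d\xi)}\le C\,A_1^{-2j}\,A_1^{2j+1}
\Big(\frac K{A_1}\Big)^{(j+\sum\alpha_l)/N}\le CK\ .
\]
Adding the pieces gives $\int_IQ^2d\xi\le CK^2\ln K$. Since $dr=e^\xi d\xi$,
the sum over the intervals $I$ converges, and (\ref{key}) follows.

Equations (\ref{en}) and (\ref{key}) give $dK/dt\le CK\sqrt{\ln K}$, and
hence
\begin{equation}\label{Kt}
\sqrt{\ln K(t)}\le\sqrt{\ln K(0)}+Ct\ .
\end{equation}

\head{Solutions}

We construct local solutions of (\ref{Z}) by Galerkin's method, as in
\cite{kl}. Fix $k\ge2$ and project the equation and the data, orthogonally
in $X^k$, onto the polynomials of degree at most $N+d$. The solutions $Z_d$
of these ordinary differential equations obey (\ref{tame}). So they are
bounded in $X^k$ for a time which depends only on $\|Z(0)\|_k$.

By (\ref{norm}) and one integration by parts, the error
$w=2\partial_tZ_d-{\cal L}(BZ_d)$ satisfies
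\[
\partial^jw(R)=0\quad(j\le N-2)\ ,\qquad
\int_0^Rr^{2p-1+j}\,\partial^{N-1}w\,dr=0\quad(j\le d)\ .
\]
These functionals are continuous on $X^{k-1}$ and, as $d\to\infty$, separate
its points. Their values on $Z_d$ are Lipschitz in $t$, uniformly in $d$,
because ${\cal L}(BZ_d)$ is bounded in $X^{k-1}$. By compactness, a
subsequence converges at each $t$, strongly in $X^{k-1}$ and weakly in $X^k$.
The limit solves (\ref{Z}) and inherits the Gronwall bound from
(\ref{tame}).

The difference of two solutions obeys
\[
2(Z-\tilde Z)_t={\cal L}\big(B(Z-\tilde Z)\big)
+{\cal L}\big((B-\tilde B)\tilde Z\big)\ .
\]
Equations (\ref{prod}) and (\ref{en}) with $k=1$, and the Lipschitz property
of $B$, give uniqueness. The same proof works without the cut off $\eta$, on
an interval whose end moves with $dR/dt=-\frac12\max(c,\tilde c)$. One uses
$\|Y\|^2$ in place of the boundary values in (\ref{norm}), and the motion of
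the end absorbs the first term of (\ref{three}). So solutions of
(\ref{bondi}) are unique in their domain of dependence.

By (\ref{Kt}) and (\ref{tame}), every norm $\|Z\|_k$ stays finite at finite
$t$. Smooth data thus give a solution which is smooth in $(t,r)$ for all
$t\ge0$.

To check smoothness in Cartesian coordinates, define $T$ by
$\partial T=T_t/c$ and $T(t,0)=t$. The metric becomes
$-\hat c^{\,2}dT^2/\chi+dr^2/\chi+r^2d\Omega_n^2$, with $\hat c(T,0)=1$. With
the $r$ derivatives now taken at fixed $T$,
\begin{gather*}
r\mu_r+(n+1)\mu=\chi\Big(\phi_r^2+\frac{\phi_T^2}{\hat c^{\,2}}\Big)\ ,
\qquad(\ln\hat c)_r=\frac{rW}\chi\ ,\\
r^{-n}(r^n\hat c\,\phi_r)_r=(\phi_T/\hat c)_T\ .
\end{gather*}
These equations fix all the Taylor coefficients at $r=0$ recursively from
$\phi(T,0)$, and they are invariant under $r\to-r$. So the odd coefficients
vanish, and $\phi$, $\mu$, $\hat c$ are smooth functions of $(T,r^2)$. The
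spatial metric, $d{\bf x}^2+(F/\chi)({\bf x}\cdot d{\bf x})^2$, is then
smooth.

It remains to join the pieces. Label each outgoing ray by the value of $v$ at
which it leaves the centre, and suppose that the solution is known for
$0\le u\le u_1$. On the ray $u_1$ we have $Dr=a\chi/2\le a(0,v)/2$. So
$r\le R/2$ for $v\le u_1+3\epsilon$, where $\epsilon>0$ can be chosen
uniformly for bounded $u_1$. Extend $Z$ smoothly from this segment to $[0,R]$
and solve (\ref{Z}). The ingoing rays, $dr/dt=-c/2$, reach the centre in
finite $t$. This fills the triangle $u_1\le u\le v\le u_1+3\epsilon$.

The rectangles of section {\bf 2} then fill $u_1\le u\le u_1+\epsilon$,
$v\ge u_1+2\epsilon$. We start the next step from $u_1+\epsilon/2$. The
pieces agree on their overlaps by uniqueness, and finitely many steps reach
any given $u$. This proves Result A.

\head{4. Final state of a massive star}

Now let $F$ be any smooth function with $F(0)=0$ and $F'(0)=1$. For small
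$\mu$, $W\simeq(n-1)\mu$ is positive. Let $\mu_0$ be the first positive zero
of $W$, or $\infty$ if there is none. On $(0,\mu_0)$ the function
$\mu^{-2/(n+1)}F$ increases, so $F$ and $F'$ are positive there. Let
$\phi_0$ be constant at large $r$, and let $M$ be the total mass on the
initial cone.

\vspace{1ex}
\noindent
{\bf Result B.} {\em Suppose that the solution is smooth, with $\nu<0$, along
an ingoing ray $v=v_1$ from the initial cone to a sphere at which
\begin{equation}\label{hyp}
\chi<0\ ,\qquad M/r^{n+1}<\mu_0\ .
\end{equation}
Then there is a final mass $M_f\in(0,M]$ with the following properties. Let
$r_+$ be the largest zero of $\chi_f(r)=1-r^2F(M_f/r^{n+1})$, and let $r_-$
be the next zero, or $0$ if there is none.

{\bf (i)} There is an event horizon whose radius increases to $r_+$. On and
outside it, the solution is smooth for all $v\ge v_1$.

{\bf (ii)} For $r_-<r_2<r_3<\infty$, the solution exists on $[r_2,r_3]$ for
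all large $v$. As $v\to\infty$, uniformly on this interval,
\[
m\to M_f\ ,\qquad a\to1\ ,\qquad \partial_r\phi\to0\ .
\]}

\head{Outside the horizon}

Let $u_A(v)$ be the first zero of $\chi$ on the ingoing ray $v$, and let
$r_A$ and $m_A$ be the radius and the mass there. Put
$\mu_1=M/r_A(v_1)^{n+1}$ and choose $\mu_2$ with $\mu_1<\mu_2<\mu_0$. By
cutting off $F'$ smoothly, choose a saturating $\tilde F$ which equals $F$ on
$[0,\mu_2]$. End the ray $v_1$ slightly beyond $u_A(v_1)$, so that
$\mu<\mu_2$ on it. Section {\bf 2} now gives a solution for $\tilde F$ for
all $v\ge v_1$.

By (\ref{ray}), $\chi\le0$ persists along outgoing rays. So $u_A(v)$ exists
for all $v\ge v_1$ and decreases to a limit $u_H$. In the region
${\cal O}=\{v\ge v_1,\ u\le u_A(v)\}$ we have $\chi\ge0$. There, both $r$ and
$m$ increase with $v$ and decrease with $u$. Hence, in ${\cal O}$,
\[
r\ge r_A(v_1)\ ,\qquad 0<m_A(v_1)\le m\le M\ ,\qquad \mu\le\mu_1\ ,
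\]
and the solution is a solution for $F$ itself.

The same monotonicity shows that $r_A$ and $m_A$ are nondecreasing. Also,
$1=r_A^2F\le CMr_A^{1-n}$ bounds $r_A$. Call their limits $r_+$ and $M_f$.
Then $\chi_f(r_+)=0$, and $\chi_f'=rW>0$ for $r\ge r_+$.

Fix $r_3$ so large that $\chi\ge\frac12$ for $r\ge r_3$. In the part of
${\cal O}$ with $r\le r_3$, the density $\mu$ lies in a compact subset of
$(0,\mu_0)$, so $rW\ge k_0>0$. Equations (\ref{out}) and (\ref{con}) give
\begin{equation}\label{red}
D(y^2)\le-k_0\,a\,y^2+\frac nr\,|yz|\le-\tfrac12\,k_0\,a\,y^2+C\,Dm\ .
\end{equation}
Integrating along the outgoing rays from $v_1$ shows that $y$ is bounded
there. For $r\ge r_3$ we have $y^2\le2\,\partial_rm$, and (\ref{in}) gives
\begin{equation}\label{far}
0\le\ln a|_{u=0}-\ln a\le CM\,r_3^{1-n}\ ,
\end{equation}
where $a|_{u=0}\to1$ and this $C$ does not depend on $r_3$. Thus $a$ is
bounded above and below in ${\cal O}$, say $a\ge a_0>0$. By (\ref{ray}),
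\begin{equation}\label{blow}
\partial_rb\ge a_0k_0\ ,\qquad b\ge a_0k_0\,(r-r_A)\qquad
\mbox{for }\ r_A\le r\le r_3\ .
\end{equation}

An outgoing ray which reaches $r>r_+$ therefore stays in ${\cal O}$ and
escapes to infinity. So do its neighbours, and hence it has $u<u_H$. It
follows that $r_H(v)=r(u_H,v)$ lies between $r_A$ and $r_+$, and increases to
$r_+$. By (\ref{blow}), a ray with $u<u_H$ separates exponentially from
$r_H$, so it passes $r_+$ and escapes. Thus $u=u_H$ is the event horizon,
which proves (i).

Next we show that no matter remains at finite distance outside. Equations
(\ref{in}) and (\ref{con}) give
\[
Dm+\frac b2\,\partial_rm=\frac{2z^2}a+\frac{a\chi^2y^2}2\ \ge\ 2\,|\chi yz|\ .
\]
Together with (\ref{muv}) and $F'\ge0$, this gives
\[
\partial_u\Big(\frac{Dm}{r^{n+1}}\Big)+D\Big(\frac{m_u}{r^{n+1}}\Big)
\ \ge\ \frac{|\nu|}{r^{n+2}}\,\Big(Dm+\frac b2\,\partial_rm\Big)\ .
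\]
Integrate over $0\le u\le u_H$, $v_1\le v\le V$. The left side gives at most
$2M/r_A(v_1)^{n+1}$, for every $V$. Hence
\begin{equation}\label{mor}
\int_{v_1}^\infty dv\int_{r_H(v)}^{v/2}\frac{dr}{r^{n+2}}\,
\Big(Dm+\frac b2\,\partial_rm\Big)<\infty\ .
\end{equation}

The $v$ derivative of $m$ at fixed $r$ is $Dm-\frac b2\partial_rm$. So, by
(\ref{mor}), $m(v,r)$ has a limit for almost every $r>r_+$. By (\ref{blow})
and (\ref{mor}), the mass between two such radii is integrable in $v$, so the
limit does not depend on $r$. Since $y$ is bounded,
$0\le m-m_A\le C(r-r_A)$, and the limit must be $M_f$. As $m$ is monotonic in
$r$ and $r_3$ is arbitrary, $m\to M_f$ uniformly on $[r_A,r_3]$.

Integrating (\ref{red}) from a late initial time now shows that $y\to0$
uniformly on $[r_A,r_3]$. Equations (\ref{in}) and (\ref{far}), with $r_3$
taken large, then give $a\to1$.

\head{Inside the horizon}

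Fix $r_2\in(r_-,r_+)$ and put $k_1=\chi_f'(r_+)/4>0$. Since $\chi_f<0$ on
$[r_2,r_+)$, we have $\chi_f'-\Lambda\chi_f\ge3k_1$ on $[r_2,r_+]$ for all
large $\Lambda$. Consider the region
\[
{\cal I}=\{v\ge v_2\ ,\ \ u_H\le u\le u_H+\epsilon\ ,\ \ r\ge r_2\}\ ,
\]
and let $P(v)$ be the maximum of $e^{\Lambda r}|y|$ on its slice at time $v$.
The constants will be chosen in the order $\Lambda,\delta,v_2,\epsilon$. For
small $\epsilon$, continuity gives $\mu<\mu_2$ up to the time $v_2$. From then
on, we evolve in ${\cal I}$ with the true function $F$.

Suppose that $P\le\delta$. Integrating (\ref{in}) inwards from the horizon
shows that $m$ and $a$ are as close to $M_f$ and $1$ as we wish, if $\delta$
is small and $v_2$ is large. Then $b$ is close to $\chi_f$, and
$\partial_rb=arW$ is close to $\chi_f'$. In particular,
$\partial_rb-\Lambda b\ge2k_1$. Also $b<0$ at $r=r_2$, so outgoing rays can
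leave ${\cal I}$ there but cannot enter. With $z_H(v)=z(u_H,v)$, equations
(\ref{in}) and (\ref{out}) give
\begin{gather*}
|z|\le|z_H|+C\Lambda^{-1}e^{-\Lambda r}P\ ,\\
D(e^{\Lambda r}y)=-\tfrac12(\partial_rb-\Lambda b)\,e^{\Lambda r}y
-\frac n{2r}\,e^{\Lambda r}z\ ,
\end{gather*}
where $C$ does not depend on $\Lambda$. Choose $\Lambda$ so that
$nC/(r_2\Lambda)\le k_1$. Integrating along the outgoing rays and using
Gronwall's inequality, we get
\begin{equation}\label{P}
P(v)\le e^{-k_1(v-v_2)/2}P(v_2)
+C_\Lambda\int_{v_2}^ve^{-k_1(v-v')/2}\,|z_H(v')|\,dv'\ .
\end{equation}

On the horizon, $y\to0$ and $\int z_H^2\,dv=\frac12\int a\,Dm\,dv<\infty$.
So, for large $v_2$ and small $\epsilon$, the right side of (\ref{P}) stays
below $\delta/2$ and tends to zero. By continuity, the assumption
$P\le\delta$ never fails. All six unknowns are then bounded at finite $v$.
Hence the solution exists throughout ${\cal I}$, with $y\to0$, $m\to M_f$,
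and $a\to1$.

Finally, ${\cal I}$ covers all of $[r_2,r_H]$ at late times. Otherwise the
ray $u_H+\epsilon$ would stay in ${\cal I}$ for ever. Its radius would obey
\[
2D(r_H-r)=\chi_f(r_H)-\chi_f(r)+o(1)\,(r_H-r)\ .
\]
The quotient $\big(\chi_f(r_H)-\chi_f(r)\big)/(r_H-r)$ tends uniformly to
$-\chi_f(r)/(r_+-r)$, which has a positive minimum on $[r_2,r_+]$. So $r_H-r$
would grow exponentially, which is impossible. This proves (ii).

\head{Stars which form a trapped sphere}

Condition (\ref{hyp}) is met by suitable stars of every large mass $M$.
Choose $r_*<r_0$ such that $M/r_*^{n+1}<\mu_0$, and such that
$1-r^2F(M/r^{n+1})$ is negative at $r_*$ and positive at $r_0$. Let
$d\phi_0/dr$ be supported in $[r_0,r_0+\Delta]$, with its amplitude adjusted
to give the mass $M$. The spacetime is flat for $v\le2r_0$.

Take the rectangle $2r_0\le v\le2r_0+2\Delta$ whose first ingoing side runs
from $r_0$ to $r_*$. Solve on it with a saturating $\tilde F$ which equals
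$F$ up to a density larger than $M/r_*^{n+1}$. Suppose that $\chi\ge0$
throughout. Then $r\ge r_*$, $m\le M$, and $a$ is bounded independently of
$\Delta$. Since $y=0$ at $v=2r_0$, equations (\ref{out}) and (\ref{con}) give
$|y|\le C\int|z|\,dv\le C\sqrt\Delta$.

At the future corner, therefore, $r=r_*+O(\Delta)$ and $m=M-O(\Delta)$. For
small $\Delta$ this gives $\chi<0$, a contradiction. So trapped spheres
appear. Until just after they first do, $\tilde F=F$ on the solution, and
these first trapped spheres satisfy (\ref{hyp}).

\head{5. Size of the resolved region}

The sectional curvature of a plane tangent to a sphere is
$(1-\chi)/r^2=F(\mu)$. It is Planckian when $\mu\simeq\mu_0$. For example,
$\ell^2\mu_0=\frac{n-1}{2n}$ for $f=\sin x$, and $\ell^2\mu_0=\frac{n-1}2$
for the Hayward model. For every saturating $F$, $\mu_0$ is finite, since
$F$ would otherwise be unbounded.

Let $R_{res}(v)$ be the largest radius at which $\mu=\mu_0$. The function
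$\chi_f$ increases wherever $M_f/r^{n+1}<\mu_0$, so
$r_-<(M_f/\mu_0)^{1/(n+1)}$. Result B then gives
\begin{equation}\label{size}
R_{res}\ \to\ \Big(\frac{M_f}{\mu_0}\Big)^{\frac1{n+1}}
\simeq\ {\cal N}^{\frac1{n+1}}\,\ell\ ,\qquad
{\cal N}=\frac{M_f}{\ell^{\,n-1}}\ .
\end{equation}
The dynamics thus selects the smallest exponent, $s=\frac1{n+1}$, in the
range expected in \cite{rama}.

The mass in any fixed shell outside $r_-$ tends to zero, so the matter which
is not radiated away is confined to $r\le r_-$ in the limit. For $f=\sin x$,
the inner horizon lies between $(\ell^2M_f)^{1/(n+1)}$ and the radius
(\ref{size}), and is macroscopic. For saturating $F$, the relation
$r_-^2F(\mu)=1$ with $\mu>\mu_0$ gives
\[
\ell_0\ \le\ r_-\ \le\ F(\mu_0)^{-1/2}\ .
\]
In these models the matter ends up within a Planckian radius, whatever its
mass. The rest of the resolved region is strongly curved vacuum.

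\head{Discussion}

The scenario of \cite{rama} begins with a horizon forming at low density,
which is condition (\ref{hyp}). It continues with part of the star spreading
out again as a corona. Result B excludes this second stage for every $F$. The
high density behaviour of $F$ cannot help, because the exterior is determined
by a region in which $\mu<\mu_0$.

A transition to a Loop quantum star or a fuzz ball therefore needs something
absent here, such as Hawking radiation, other matter, or other effective
equations. The shock waves of \cite{shock} are one proposal of this kind. We
do not claim that the static equations of \cite{lqstar}, or the interior
equations of \cite{aos,rama} with their mass dependent parameters, are
special cases of (\ref{cov}).

Result A is consistent with the incompleteness theorem of \cite{df}, and it
shows where the incompleteness lies. Each region $v\le V$ is compact and
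smooth, so $v\to\infty$ along every future inextendible causal curve. Thus
the evolution can end only at infinite advanced time, where the Cauchy
horizon of the vacuum solution lies. In particular, no naked singularity
forms, even for finely tuned data.

We do not prove that the curvature stays bounded as $v\to\infty$. Mass
inflation is expected there \cite{zk}, and even static fluid stars in such
theories can exceed the vacuum curvature bound \cite{buch}.

\head{6. Conclusion}

We have studied scalar field collapse in $(n+2)$ dimensions, using covariant
equations which extend the flat isotropic LQC -- inspired models. For
saturating models, the solution is smooth at all finite advanced times for
all smooth data. For every model, a star which forms a trapped sphere at sub
Planckian mean density becomes a vacuum black hole outside its inner horizon,
with no corona. The resolved region has the size given in (\ref{size}).

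Some problems remain open. Result B covers $f=\sin x$ but Result A does not,
since $F$ is then neither bounded nor monotonic. Whether that model stays
regular inside $r_-$ is not settled here.

The geometry at $v=\infty$ inside the black hole also remains to be
determined, as does the late time behaviour of stars which never satisfy
(\ref{hyp}).

Finally, it would be useful to extend the estimate (\ref{key}) to massive
fields and to collisionless matter, and to include evaporation.

\begin{thebibliography}{99}

\bibitem{rama} S. Kalyana Rama, {\em Black hole or Fuzz ball or a Loop
quantum star? Assessing the fate of a massive collapsing star},
arXiv:1912.05300.

\bibitem{aos} A. Ashtekar, J. Olmedo, and P. Singh, Phys. Rev. Lett.
{\bf 121} (2018) 241301; Phys. Rev. D {\bf 98} (2018) 126003.

\bibitem{lqstar} S. Kalyana Rama, arXiv:1909.08199.

\bibitem{kmt} G. Kunstatter, H. Maeda, and T. Taves, Class. Quant. Grav.
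{\bf 33} (2016) 105005, arXiv:1509.06746.

\bibitem{cr} R. Carballo-Rubio, Nature Commun. {\bf 17} (2026) 1399,
arXiv:2507.15920.

\bibitem{bch} P. Bueno, P. A. Cano, and R. A. Hennigar, Phys. Lett. B
{\bf 861} (2025) 139260, arXiv:2403.04827.

\bibitem{shell} P. Bueno, P. A. Cano, R. A. Hennigar, and \'A. J. Murcia,
arXiv:2412.02740 and arXiv:2509.19016; the same authors with A. Vicente-Cano,
arXiv:2505.09680.

\bibitem{ly} Y. Ling and Z. Yu, arXiv:2509.00137.

\bibitem{dust} J. G. Kelly, R. Santacruz, and E. Wilson-Ewing,
arXiv:2006.09325; J. Lewandowski, Y. Ma, J. Yang, and C. Zhang, Phys. Rev.
Lett. {\bf 130} (2023) 101501; S. Jiang, J. Lin, and X. Zhang,
arXiv:2606.08182.

\bibitem{fgr} F. Fazzini, K. Giesel, and E. Rullit, arXiv:2604.13716;
M. Bobula and F. Fazzini, arXiv:2601.18618.

\bibitem{zk} J. Ziprick and G. Kunstatter, arXiv:1004.0525.

\bibitem{chen} W.-Z. Chen, S. Li, Z. Yang, J.-P. Wu, and Y.-Q. Lei,
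arXiv:2612.51066.

\bibitem{df} F. Di Filippo, arXiv:2611.02190.

\bibitem{chr} D. Christodoulou, Commun. Math. Phys. {\bf 105} (1986) 337;
{\bf 109} (1987) 613; Commun. Pure Appl. Math. {\bf 44} (1991) 339.

\bibitem{dr} M. Dafermos, Class. Quant. Grav. {\bf 22} (2005) 2221; Commun.
Pure Appl. Math. {\bf 58} (2005) 445; M. Dafermos and I. Rodnianski, Invent.
Math. {\bf 162} (2005) 381.

\bibitem{k17} S. Kalyana Rama, arXiv:1706.08220.

\bibitem{naked} D. Christodoulou, Ann. Math. {\bf 140} (1994) 607.

\bibitem{taylor} M. E. Taylor, {\em Partial Differential Equations III},
Springer (1996), chapter 13.

\bibitem{kl} T. Kato and C. Y. Lai, J. Funct. Anal. {\bf 56} (1984) 15.

\bibitem{shock} V. Husain, J. G. Kelly, R. Santacruz, and E. Wilson-Ewing,
Phys. Rev. Lett. {\bf 128} (2022) 121301.

\bibitem{buch} P. Bueno, R. A. Hennigar, \'A. J. Murcia, and A. Vicente-Cano,
arXiv:2512.19796.

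\end{thebibliography}

\end{document}
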